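\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\indic}{\mathbf 1}

\title{Three-speed ballistic annihilation:\\ A short proof of the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In three-speed ballistic annihilation, particles start from the points of a
renewal process on the line. Each stays still with probability $p$ and otherwise
moves left or right at unit speed, and colliding particles annihilate.
Haslegrave, Sidoravicius and Tournier proved that static particles can survive
exactly when $p>1/4$, and computed their survival probability.

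We give a short, self-contained proof of this theorem, for every distribution of
interdistances. A finite configuration from which nothing escapes splits uniquely
into blocks. This forces the total weight of the blocks to be at most $1$, with
equality in the survival phase, and a count of collisions evaluates that weight.
The proof is carried out at one fixed $p$ and needs no continuity argument. It
also gives an exact survival criterion for the variant in which a triple
collision destroys all three particles.
\end{abstract}

\section{Introduction}

Ballistic annihilation comes from the statistical physics of reaction kinetics
\cite{EF,BRL}. Particles on the line receive independent velocities, keep them,
and disappear in pairs when they meet. With two velocities, survival is a question
about a random walk. With three, the order of collisions depends on the distances
between particles, and no useful monotonicity is known. For velocities $-1,0,+1$
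with probabilities $\frac{1-p}2,p,\frac{1-p}2$, Krapivsky, Redner and Leyvraz
\cite{KRL} and Droz, Rey, Frachebourg and Piasecki \cite{DRFP} predicted that
static particles survive precisely when $p>1/4$. Survival for $p$ above about
$1/3$ was established in \cite{ST,DKJ}. The full prediction was proved by
Haslegrave, Sidoravicius and Tournier \cite{HST}, in a paper that incorporates
the preprints \cite{H,ST2}.

Their proof concerns the probability $q$ that the origin is reached by one of the
particles placed to its right. It has two parts. A recursion, based on reversing
finite intervals, shows that $q=1$ or $q=1/\sqrt p-1$. The longer part excludes
the first value when $p>1/4$. It combines a superadditivity lemma, an exploration
process and a finite-volume criterion for survival to show that the survival phase
is open and closed in $(\frac14,1)$, and then appeals to the earlier bound $1/3$.
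Junge and Lyu \cite{JL} replaced the reversals by mass transport, and the second
part was streamlined in work on coalescing and clustered variants
\cite{BJLRR,JORR}. These papers still select the value of $q$ by a regularity
argument in $p$, resting on superadditivity. A selection through a generating
series is suggested in \cite[Section 4]{HST}, but is not carried out there.

Here both parts are replaced by the study of a single number $W$, the total weight
of certain finite configurations that we call blocks. We show that
\[
W\le1,\qquad W=1\ \text{ if }q<1,\qquad\text{and}\qquad 2W=1+p(1+q)^2 .
\]
The theorem follows immediately. The new step is the inequality $W\le1$, which
holds in both phases and is what rules out $q=1$ for $p>1/4$. Its proof takes a
few lines, and no recursion for $q$ is needed.

Several ingredients come from earlier work. The blocks are the shapes of the
``skyline'' of \cite[Proposition 4]{HST}, whose finite version was studied by
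Haslegrave and Tournier \cite{HT}. In \cite{HST} these shapes appear after the
phase transition has been proved, and only for $p>1/4$, where their weights form
a probability distribution. The bound $W\le1$ is a weighted form of McMillan's
inequality for uniquely decodable codes \cite{McM}, and we use the usual
generating series argument. The collision count \eqref{eq:balance} is a case of
the mass transport identities of \cite{JL,BJLRR}, and the reason why moving
particles cannot survive is from \cite{ST}. We prove all of these facts below.
The only outside result used is the ergodic theorem.

\section{Definitions, notation and results}

Fix $p\in[0,1]$ and a probability measure $m$ on $(0,\infty)$. For $n\in\Z$,
particle $n$ has a starting point $x_n$, a velocity $v_n$ and a spin $s_n$. We
take $x_0=0$. The gaps $x_n-x_{n-1}$ have law $m$, the velocities have law
$\frac{1-p}2\delta_{-1}+p\delta_0+\frac{1-p}2\delta_{+1}$, the spins are uniform
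on $\{-1,+1\}$, and all these variables are independent.

While it is alive, particle $n$ is at $x_n+v_nt$ at time $t$. When exactly two
particles meet, they annihilate each other. When three meet, the moving one whose
velocity equals the spin of the static one goes on, and the other two annihilate
each other. Thus a collision leaves at most one particle alive, and never a static
one. Speeds are bounded and the $x_n$ do not accumulate, so a bounded region of
space-time is influenced by finitely many particles, and the evolution is well
defined.

The law of the model is invariant under left-right reflection (which changes the
signs of velocities and spins) and under shifts of the indices. By the ergodic
theorem, if an event has positive probability, then almost surely its shift by $n$
occurs for infinitely many positive and infinitely many negative $n$.

\subsection{Notation}

Intervals such as $[i,j]$ or $[n,\infty)$ are intervals of integers. The
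\emph{system $I$} is the process run with only the particles whose index lies in
$I$. The \emph{full system} is the system $\Z$, and it is the one meant when no
other is named. We write $i\sim j$ if particles $i$ and $j$ annihilate each other.

The system $[n,\infty)$ \emph{leaks} if one of its particles passes to the left of
$x_n$. Such a particle has nothing more to meet, and travels on forever. Leaking
of $(-\infty,n]$ is defined symmetrically.

\subsection{Results}

Let $q$ be the probability that some particle of the system $[1,\infty)$ reaches
the origin. By the symmetries above, $q$ is also the probability that any given
half-line leaks, and disjoint half-lines leak independently.

\begin{theorem}[{\cite[Theorem 1]{HST}}]\label{thm:main}
For every $m$ and every $p\in[0,1]$,
\[
q=\begin{cases}1&\text{if }p\le1/4,\\[2pt] 1/\sqrt p-1&\text{if }p>1/4.\end{cases}
\]
\end{theorem}

We shall see along the way that, in the full system, moving particles are almost
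surely annihilated and a static particle survives with probability $(1-q)^2$. So
every particle dies when $p\le1/4$. When $p>1/4$, the survivors have density
$(2\sqrt p-1)^2$ among the indices, by the ergodic theorem.

\subsection{Structure of the proof and organization of the paper}

Section~\ref{sec:proof} is the whole proof. It defines blocks
(Section~\ref{sec:blocks}), bounds their total weight (Section~\ref{sec:bound})
and then computes it (Section~\ref{sec:count}). Section~\ref{sec:discrete}, which
is not needed for Theorem~\ref{thm:main}, applies the argument to another rule
for triple collisions.

\section{Proof of Theorem~\ref{thm:main}: Phase transition}\label{sec:proof}

We prove the theorem in the following form.

\begin{proposition}\label{prop:main}
We have $p(1+q)^2\le1$, with equality if $q<1$.
\end{proposition}

Indeed, if $p\le1/4$, then $q<1$ would make the inequality strict, so $q=1$. If
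$p>1/4$, the inequality gives $q\le1/\sqrt p-1<1$, and so equality holds.

\subsection{Blocks}\label{sec:blocks}

We use three elementary properties of the dynamics, valid in any system.

\begin{description}
\item[Locality.] \emph{If $v_j=-1$, deleting the particles of index greater than
$j$ does not change whether $i\sim j$. The mirror statement holds when $v_j=+1$.}
This is because $x+t$ never decreases along a trajectory. The fate of $j$ is
therefore decided within the region $x+t\le x_j$, which the deleted particles
never enter.

\item[Separation.] \emph{Split a system into subintervals. If trajectories from
different parts never meet, either in the joint evolution or when the parts are
run separately, then these two evolutions coincide.} This holds because particles
interact only by meeting.

\item[Nesting.] \emph{If $i<j$ and $i\sim j$, then the particles between $i$ and
$j$ annihilate one another, and the trajectories of $i,\dots,j$ stay between $x_i$
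and $x_j$.} To see this, note that living particles keep their order. If some $h$
with $i<h<j$ were still present when $i$ and $j$ meet, it would be the static
member of a triple collision, and so one of the annihilated pair. Hence $h$ dies
strictly before $i$ and $j$. Its partner also lies between them, since otherwise
the same argument would make $i$ or $j$ die before $h$. Finally, two particles can
only meet between their starting points.
\end{description}

Call a finite interval $I$ \emph{closed} if every moving particle of the system
$I$ is annihilated. Call $I$ a \emph{block} if it consists of one static particle,
or if its first and last particles annihilate each other in the system $I$.

\begin{lemma}\label{lem:blocks}
A finite interval is closed if and only if it can be partitioned into blocks. The
partition is then unique.
\end{lemma}

\begin{proof}
Let $I$ be closed. By nesting, the intervals $[i,j]$ with $i\sim j$ in the system
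$I$ are nested or disjoint, and they contain no survivor. The maximal ones,
together with the surviving static particles, therefore partition $I$. The
trajectories of different parts stay in disjoint segments of the line, so each
part is a block by separation.

Conversely, take any partition of $I$ into blocks. By nesting, each block run
alone is closed and stays between its extreme starting points. By separation, the
blocks evolve in the same way inside the system $I$. So $I$ is closed, and the
partition is the one just described.
\end{proof}

Define the total weight of the blocks by
\[
W=\sum_{n\ge1}w_n,\qquad\text{where}\quad w_n=\P\bigl([1,n]\text{ is a block}\bigr).
\]
The events in this sum are not disjoint. For instance, if $(v_1,v_2)=(0,-1)$, then
both $[1,1]$ and $[1,2]$ are blocks. Proposition~\ref{prop:main} is an immediate
consequence of the next two lemmas.

\subsection{A renewal inequality}\label{sec:bound}

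\begin{lemma}\label{lem:bound}
We have $W\le1$, with equality if $q<1$.
\end{lemma}

\begin{proof}
Let $c_n=\P([1,n]\text{ is closed})$ and $c_0=1$. Whether an interval is a block
depends only on its own velocities, spins and internal gaps, so disjoint intervals
are blocks independently. By Lemma~\ref{lem:blocks}, $c_n$ is thus the sum of
$w_{n_1}\cdots w_{n_k}$ over all ways of writing $n=n_1+\dots+n_k$ with positive
terms. In other words, as an identity in $[0,\infty]$,
\begin{equation}\label{eq:renewal}
\sum_{n\ge0}c_nz^n=\sum_{k\ge0}\Bigl(\sum_{n\ge1}w_nz^n\Bigr)^k,\qquad 0<z\le1 .
\end{equation}
For $z<1$ the left side is finite, because $c_n\le1$. Hence $\sum_n w_nz^n<1$, and
letting $z\uparrow1$ gives $W\le1$.

Suppose now that $q<1$. Let $C_n$ be the event that no particle ever enters the
open gap between $x_n$ and $x_{n+1}$. By separation, $C_n$ occurs exactly when
neither $(-\infty,n]$ nor $[n+1,\infty)$ leaks. So $\P(C_n)=(1-q)^2>0$, and almost
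surely $C_n$ occurs for infinitely many $n\ge1$. On $C_0\cap C_n$, the particles
$1,\dots,n$ evolve as if alone and stay between $x_1$ and $x_n$, so $[1,n]$ is
closed. Therefore
\[
\sum_{n\ge1}c_n\ \ge\ \E\Bigl[\indic_{C_0}\sum_{n\ge1}\indic_{C_n}\Bigr]=\infty ,
\]
and \eqref{eq:renewal} at $z=1$ gives $W\ge1$.
\end{proof}

\subsection{Counting collisions}\label{sec:count}

\begin{lemma}\label{lem:count}
We have $2W=1+p(1+q)^2$.
\end{lemma}

\begin{proof}
Let $\delta$ be the probability that, in the full system, particle $0$ moves to
the right and annihilates with a left-moving particle. Write
$W=\sum_{n\ge0}\P([0,n]\text{ is a block})$. The term $n=0$ equals $p$. We sort
the other blocks according to $(v_0,v_n)$.
\begin{itemize}
\item By locality, $[0,n]$ is a block of type $(0,-1)$ exactly when $v_0=0$ and
$0\sim n$ in the system $[0,\infty)$. The disjoint union of these events is, by
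separation, the event that $v_0=0$ and $[1,\infty)$ leaks. This type contributes
$pq$.
\item The blocks of type $(+1,0)$ are the mirror images of the previous ones, so
they also contribute $pq$.
\item By locality on both sides, $[0,n]$ is a block of type $(+1,-1)$ exactly when
$(v_0,v_n)=(+1,-1)$ and $0\sim n$ in the full system. This type contributes
$\delta$.
\end{itemize}
Hence
\begin{equation}\label{eq:weight}
W=p+2pq+\delta .
\end{equation}

To find $\delta$, consider the fate of a moving particle in the full system. It
dies almost surely. Otherwise, by reflection and ergodicity, there would be a
surviving right-mover of negative index and a surviving left-mover of positive
index, and these two would meet.

By reflection, particle $0$ is moving and annihilates with another moving particle
with probability $2\delta$. By shift invariance, it is moving and annihilates with
a static particle with probability
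\[
\sum_{n\in\Z}\P(v_0\ne0,\ v_n=0,\ 0\sim n)
=\sum_{n\in\Z}\P(v_{-n}\ne0,\ v_0=0,\ -n\sim0)
=\P(v_0=0,\ 0\text{ dies}).
\]
By separation, a static particle at the origin survives exactly when neither
$(-\infty,-1]$ nor $[1,\infty)$ leaks, which has probability $(1-q)^2$. Adding the
two possible fates of a moving particle, we get
\begin{equation}\label{eq:balance}
1-p=2\delta+p\bigl(1-(1-q)^2\bigr).
\end{equation}
Together, \eqref{eq:weight} and \eqref{eq:balance} give
\[
2W=2p+4pq+(1-p)-p(2q-q^2)=1+p(1+q)^2. \qedhere
\]
\end{proof}

This completes the proof of Proposition~\ref{prop:main}, and of
Theorem~\ref{thm:main}.

\begin{remark}
The value $1/4$ can be read directly from the blocks. If $q=1$, every particle
dies, so there are $1/2$ annihilations per particle. Of these, $p$ involve a
static particle and $\frac12-p$ are head-on. The four kinds of block then weigh
$p$, $p$, $p$ and $\frac12-p$, and their sum is at most $1$ only if $p\le1/4$.
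\end{remark}

\section{Consequence for the discretized model}\label{sec:discrete}

Burdinski, Gupta and Junge \cite{BGJ} considered unit gaps, with the rule that a
triple collision destroys all three particles. We adopt this rule, for any $m$,
and write $\hat q$ for the analogue of $q$. Let $D$ and $D'$ be the first times at
which the origin is reached in the systems $[1,\infty)$ and $(-\infty,-1]$, and
let $\sigma=\P(D=D'<\infty)$.

It is shown in \cite[Section 7]{HST} that $\hat q$ equals $1$ or
$\sqrt{1/p-\sigma}-1$. Survival is deduced there by a connectedness argument,
which requires the condition below to hold for all larger values of $p$ as well.
Blocks decide between the two values at each $p$ separately.

\begin{proposition}
We have $\hat q<1$ if and only if $p(4+\sigma)>1$, and in that case
$\hat q=\sqrt{1/p-\sigma}-1$.
\end{proposition}

\begin{proof}
Let $i\sim j$ now mean that $i$ and $j$ are the two outermost particles of a
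collision, and define blocks and $\delta$ using this relation. Locality and
separation are unchanged. In the nesting property, one static particle between $i$
and $j$ may now die together with them. This does not affect the proofs of
Lemmas~\ref{lem:blocks} and~\ref{lem:bound}, or of \eqref{eq:weight}.

In the count leading to \eqref{eq:balance}, the moving particles lost in triple
collisions are included in $2\delta$. The sum over $n$ becomes the probability
that particle $0$ is static and dies in a collision of two particles. A static
particle at the origin dies in a triple collision exactly when $D=D'<\infty$, so
\[
1-p=2\delta+p\bigl(1-(1-\hat q)^2-\sigma\bigr),\qquad\text{hence}\qquad
2W=1+p\bigl((1+\hat q)^2+\sigma\bigr).
\]
If $\hat q=1$, then $W\le1$ gives $p(4+\sigma)\le1$. If $\hat q<1$, then $W=1$
gives $1=p((1+\hat q)^2+\sigma)<p(4+\sigma)$, and the formula for $\hat q$
follows.
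\end{proof}

Since $\sigma$ depends on $p$, this criterion does not by itself show that the
variant has a single critical point.

\begin{thebibliography}{99}

\bibitem{BRL}
{\sc Ben-Naim, E., Redner, S., and Leyvraz, F.}
Decay kinetics of ballistic annihilation.
{\em Phys. Rev. Lett. 70} (1993), 1890--1893.

\bibitem{BJLRR}
{\sc Benitez, L., Junge, M., Lyu, H., Redman, M., and Reeves, L.}
Three-velocity coalescing ballistic annihilation.
{\em Electron. J. Probab. 28} (2023), no.~56.

\bibitem{BGJ}
{\sc Burdinski, D., Gupta, S., and Junge, M.}
The upper threshold in ballistic annihilation.
{\em ALEA Lat. Am. J. Probab. Math. Stat. 16} (2019), 1077--1087.

\bibitem{DRFP}
{\sc Droz, M., Rey, P.-A., Frachebourg, L., and Piasecki, J.}
Ballistic-annihilation kinetics for a multivelocity one-dimensional ideal gas.
{\em Phys. Rev. E 51} (1995), 5541--5548.

\bibitem{DKJ}
{\sc Dygert, B., Kinzel, C., Junge, M., Raymond, A., Slivken, E., and Zhu, J.}
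The bullet problem with discrete speeds.
{\em Electron. Commun. Probab. 24} (2019), no.~27.

\bibitem{EF}
{\sc Elskens, Y., and Frisch, H.~L.}
Annihilation kinetics in the one-dimensional ideal gas.
{\em Phys. Rev. A 31} (1985), 3812--3816.

\bibitem{H}
{\sc Haslegrave, J.}
The ballistic annihilation threshold is positive.
arXiv:1808.07736 (2018).

\bibitem{HST}
{\sc Haslegrave, J., Sidoravicius, V., and Tournier, L.}
Three-speed ballistic annihilation: phase transition and universality.
{\em Selecta Math. (N.S.) 27} (2021). arXiv:1811.08709.

\bibitem{HT}
{\sc Haslegrave, J., and Tournier, L.}
Combinatorial universality in three-speed ballistic annihilation.
In {\em In and Out of Equilibrium 3}, Progr. Probab. 77 (2021). arXiv:2004.09119.

\bibitem{JL}
{\sc Junge, M., and Lyu, H.}
The phase structure of asymmetric ballistic annihilation.
{\em Ann. Appl. Probab. 32} (2022), 3797--3816.

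\bibitem{JORR}
{\sc Junge, M., Ortiz San Miguel, A., Reeves, L., and Rivera S\'anchez, C.}
Non-universality in clustered ballistic annihilation.
{\em Electron. Commun. Probab. 28} (2023), no.~22.

\bibitem{KRL}
{\sc Krapivsky, P.~L., Redner, S., and Leyvraz, F.}
Ballistic annihilation kinetics: the case of discrete velocity distributions.
{\em Phys. Rev. E 51} (1995), 3977--3987.

\bibitem{McM}
{\sc McMillan, B.}
Two inequalities implied by unique decipherability.
{\em IRE Trans. Inform. Theory 2} (1956), 115--116.

\bibitem{ST}
{\sc Sidoravicius, V., and Tournier, L.}
Note on a one-dimensional system of annihilating particles.
{\em Electron. Commun. Probab. 22} (2017), no.~59.

\bibitem{ST2}
{\sc Sidoravicius, V., and Tournier, L.}
The ballistic annihilation threshold is $1/4$.
arXiv:1808.10731 (2018).

\end{thebibliography}

\end{document}
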